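\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\phi}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large \bf On the Classification of Multiplicity-Free\\[4pt] Fusion Rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip40pt
\begin{abstract}
We study unitary rational conformal field theories whose fusion coefficients are all $0$ or $1$, with no bound on the number of primary fields. When no simple current has a fixed point we determine all the fusion rings. They are the products of the rings of $SU(m)_1$ and of the integer spin rings of $SU(2)$ at odd level, without exception, and so all come from current algebras. When fixed points are allowed, we show that the product of a field with its conjugate determines the field up to a simple current, and that the fields in such products are self-conjugate and close under fusion.
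\end{abstract}
\end{titlepage}
\baselineskip=17pt

Moore and Seiberg proposed that every rational conformal field theory (RCFT) is built from current algebras \cite{Zoo}. Gepner and Kapustin \cite{GK} tested this on fusion rings by a computer search over theories with $n\leq6$ primary fields and small fusion coefficients, the bound at $n=6$ being $N_{ij}^k\leq1$. They found only current algebra rings. Later work removed the bound on the coefficients. There are finitely many theories for each $n$ \cite{RF}, and the modular data are known for $n\leq4$ \cite{RSW}, $n=5$ \cite{BNRW}, $n=6$ \cite{NRWW}, and $n\leq12$ apart from a few undecided cases at $n=12$ \cite{NRW}. The multiplicity-free case, $N_{ij}^k\leq1$, has its own census, which reaches rank $7$ for fusion categories \cite{Ver} and rank $9$ for rings \cite{VS}. All these lists are for small $n$. A classification for every $n$ is known when the Galois group permutes the primaries transitively \cite{NWZ}, and there the answer is built from $SU(2)$. In this note we keep the condition $N_{ij}^k\leq1$ and let $n$ be arbitrary.

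By a theory we mean a modular tensor category with positive quantum dimensions, which includes every unitary RCFT. A simple current $J$ is an invertible primary, and $i$ is a fixed point of $J$ if $Ji=i$. The adjoint fields are the primaries of the fusion subring generated by all fields occurring in the products $\f_i\f_{\bar i}$. As in \cite{GK}, $SU(2)_{2p-1}/Z_2$ denotes the integer spin subring of $SU(2)_{2p-1}$, which has $p$ primaries. We prove three statements for any theory with all $N_{ij}^k\leq1$.

\medskip
(A) {\it Every adjoint field is self-conjugate and occurs in some product $\f_i\f_{\bar i}$. One has $\f_i\f_{\bar i}=\f_j\f_{\bar j}$ if and only if $j=Ji$ for a simple current $J$. In particular $\bar i=Ji$ for some $J$.}

\medskip
(B) {\it If no simple current other than the identity has a fixed point, the fusion ring is that of
\be
SU(m_1)_1\times\dots\times SU(m_r)_1\times SU(2)_{2p_1-1}/Z_2\times\dots\times SU(2)_{2p_s-1}/Z_2, \label{list}
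\ee
with $r,s\geq0$ and $m_a,p_a\geq2$. The hypothesis is automatic if the number of simple currents is odd, or if all conformal dimensions have odd denominators.}

\medskip
(C) {\it In general the fusion ring is the tensor product of a ring (\ref{list}), with all $m_a$ odd, and a ring in which every nontrivial fusion subring contains a simple current of order two.}

\medskip
The proofs use the following known properties of a theory. We label the identity field by $0$, and put $\alpha_j=\exp(2\pi i\Delta_j)$ and $T={\rm diag}(\alpha_j)$, dropping the overall phase of $T$. We let $K$ be the order of $T$.

1) The matrix $S$ is symmetric and unitary, with $S_{ij}^*=S_{\bar ij}$, and $(ST)^3$ is proportional to $S^2$, which is charge conjugation. The characters of the fusion ring are $\chi_m(i)=S_{im}/S_{0m}$, and
\be
N_{ij}^k=\sum_m\frac{S_{im}S_{jm}S^*_{km}}{S_{0m}}. \label{verl}
\ee
The quantum dimensions $d_i=\chi_0(i)$ obey $d_i\geq1$, with equality only for simple currents.

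2) The centralizer of a fusion subcategory consists of the fields having trivial monodromy with it. The adjoint fields and the simple currents are each other's centralizers \cite{GN}. Thus $m$ is adjoint if and only if $\chi_m(J)=1$ for all simple currents $J$. A subcategory that meets its centralizer trivially is modular, and the theory is the product of the two \cite{Mug}. A subcategory contained in its centralizer has the fusion ring of the representations of a finite group \cite{Del}.

3) The projective representation of $SL_2(\mathbb Z)$ given by $S$ and $T$ factors through $SL_2(\mathbb Z/K)$ \cite{NS}. For each automorphism $g$ of the maximal cyclotomic field there are a permutation $\sigma$ of the primaries and signs $\epsilon_i$ such that \cite{CG1,DLN}
\be
g(S_{im})=\epsilon_iS_{\sigma i,m}=\epsilon_mS_{i,\sigma m},\qquad \alpha_{\sigma i}=\alpha_{\sigma0}\,g^2(\alpha_i). \label{gal}
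\ee

4) Suppose all fields are self-conjugate, and let
\be
Z_{ik}=\sum_{a,b}N_{ab}^iS_{ka}S_{0b}\,\alpha_b^2/\alpha_a^2. \label{ban}
\ee
Then $\alpha_k^{-1/2}Z_{ik}$ is an integer of the same parity as $N_{ii}^k$, and $|Z_{ik}|\leq N_{ii}^k$. This is Bantay's formula for the trace of the braiding \cite{Ban}, proved for all modular categories in \cite{NS}.

5) The one-point blocks on the torus form the space $H_k=\bigoplus_i{\rm Hom}(i,k\otimes i)$, on which Wilson loops act \cite{MS,Tur}. A loop labelled $j$ along the meridian multiplies the summand $i$ by $\chi_i(j)$. Along the longitude it is the operator
\be
L_jf=\sum_a(1_k\otimes\pi_a)(f\otimes1_j)\,\iota_a,\qquad f\in{\rm Hom}(i,k\otimes i), \label{long}
\ee
where the $\pi_a$ and $\iota_a$ are the projections and inclusions that split $i\otimes j$ into simple objects. For suitable orientations, one modular transformation conjugates all the meridian loops into the corresponding $L_j$.

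\medskip
We begin with (A). Define
\be
M_{ik}=N_{i\bar i}^k,\qquad w_k=\sum_id_iM_{ik},\qquad R_m=\sum_i\chi_m(i).
\ee
Let $\cal A$ be the set of fields occurring in some $\f_i\f_{\bar i}$, so that $k\in\cal A$ exactly when $w_k>0$. Computing the coefficient of the identity in $\f_i\f_{\bar i}\f_j\f_{\bar j}$ in two ways gives
\be
(MM^T)_{ij}=\sum_l(N_{i\bar j}^l)^2=\sum_lN_{i\bar j}^l. \label{wig}
\ee
The last step uses $N^2=N$, as in Wigner's criterion for simply reducible groups \cite{Wig}. So $MM^T$ is the matrix of multiplication by $\sum_l\f_l$. Its eigenvectors are the columns of $S$, and its eigenvalues are the $R_m$. Hence $R_m\geq0$, and the column space of $M$ is spanned by the columns $S_{\cdot m}$ with $R_m>0$. Also, (\ref{verl}) gives $M_{ik}=M_{i\bar k}=\sum_m|S_{im}|^2\chi_m(k)$, which shows that
\be
t_{kl}=\sum_iM_{ik}\,\chi_i(l)=\sum_{i,m}\chi_m(k)\,|S_{im}|^2\,\chi_i(l) \label{sym}
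\ee
is symmetric in $k$ and $l$.

The main step toward (A) is the identity
\be
w_k^2=R_0\,d_k^2\,R_k. \label{key}
\ee
To prove it, fix $k$. For each $i$ with $M_{ik}=1$ choose $f_i:i\to k\otimes i$ and $f_i':k\otimes i\to i$ with $f'_if_i=1$. The $f_i$ are a basis of $H_k$. Given two such fields $i,i'$, consider the two endomorphisms of $\bar i\otimes i'$ in which a single $k$ line passes between the strands. Let $E$ have the vertices $f_i,f'_{i'}$, and let $E'$ have the vertices $f'_i,f_{i'}$. Since $\bar i\otimes i'$ has no multiplicities, they act on its summand $j$ by numbers $e_j$ and $e'_j$.

The quantum trace of $E'E$ is a graph made of two loops joined by two $k$ lines. The loop $i$, with its two legs, is an endomorphism of $k$ of trace $d_i$, so it equals $d_i/d_k$. The same holds for $i'$. Therefore
\be
\sum_jd_j\,e_je'_j=\tr(E'E)=\frac{d_id_{i'}}{d_k}. \label{orth}
\ee
Now let $\pi:i\otimes j\to i'$ and $\iota:i'\to i\otimes j$ obey $\pi\iota=1$. Bending the $i$ leg turns them into a map $j\to\bar i\otimes i'$ and a map back. Placing $E$ between these two maps and taking the trace, we get
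\be
e_j=\frac{\tr\big[f'_{i'}(1\otimes\pi)(f_i\otimes1)\,\iota\big]}{\tr(\pi\iota)}.
\ee
By (\ref{long}) this is the matrix element $(L_j)_{i'i}$. In the same way $e'_j$ is the tetrahedral graph with vertices $f'_i,f_{i'},\pi,\iota$, divided by $\tr(\pi\iota)$. Bending the $j$ leg of $\pi$ and $\iota$ identifies this ratio with $(L_{\bar j})_{ii'}$. Both matrix elements vanish if $j$ does not occur in $\bar i\otimes i'$. We sum (\ref{orth}) over $i,i'$, and use property (5) to evaluate the trace on the meridian:
\be
\frac{w_k^2}{d_k}=\sum_jd_j\,{\rm Tr}_{H_k}(L_{\bar j}L_j)=\sum_iM_{ik}\sum_jd_j|\chi_i(j)|^2 .
\ee
Since $|\chi_i(j)|^2=\sum_lM_{jl}\chi_i(l)$, the right hand side is $\sum_lt_{kl}w_l$. By the symmetry of $t$, and because $Mw=MM^Td=R_0d$, it equals
\be
\sum_i\chi_i(k)\,(Mw)_i=R_0\sum_i\frac{S_{ik}}{S_{00}}=R_0\,d_kR_k.
\ee
This proves (\ref{key}).

It follows that $R_m>0$ if and only if $m\in\cal A$. So the column space of $M$ is spanned by the $S_{\cdot m}$ with $m\in\cal A$. The rows $i$ and $\bar i$ of $M$ agree, hence $S_{im}=S_{\bar im}=S_{i\bar m}$ for all $i$ when $m\in\cal A$. Thus the fields in $\cal A$ are self-conjugate.

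Next take $k\notin\cal A$ and $m\in\cal A$. Then $t_{lk}=t_{kl}=0$ for all $l$. This says that $\sum_i\chi_i(k)y_i=0$ for every $y$ in the column space of $M$. The choice $y_i=S_{im}$ gives
\be
0=\sum_i\frac{S_{ik}S_{im}}{S_{0i}}=\sum_lN_{km}^l\sum_iS_{il}=\sum_lN_{km}^l\,S_{0l}R_l .
\ee
No term is negative, so $N_{lm}^k=N_{km}^l=0$ for all $l\in\cal A$. Hence $\cal A$ is closed under fusion, and is the set of all adjoint fields.

Finally, $S_{Ji,m}=\chi_m(J)S_{im}$. By property (2), the columns $S_{\cdot m}$ with $m\in\cal A$ therefore span the space of all functions of $i$ that are constant on simple current orbits. As this is the column space of $M$, two rows of $M$ agree precisely when they belong to the same orbit. This completes the proof of (A).

\medskip
We turn to (B). Since $N_{Ji}^i=M_{iJ}$, a simple current has a fixed point if and only if it lies in $\cal A$, and it then obeys $J^2=1$. A current $J$ of order two has $\chi_m(J)=-1$ for some $m$. This monodromy equals $\alpha_{Jm}/(\alpha_J\alpha_m)$, so $K$ is then even. These remarks prove the last sentence of (B).

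Assume now that there are no fixed points. The adjoint subcategory then meets its centralizer trivially. By property (2) the theory is the product of its adjoint part and its simple currents. The latter form a finite abelian group, which accounts for the factors $SU(m_a)_1$. We may therefore suppose that $n>1$ and that the identity is the only simple current. Then every field lies in $\cal A$. So all fields are self-conjugate, $S$ is real, and every $R_m$ is positive.

We first show that $K$ is odd. Let $V=ST^2S$, a symmetric unitary matrix. Inserting (\ref{verl}) in (\ref{ban}) gives
\be
Z_{ik}=\sum_m\chi_m(i)\,V_{0m}V^*_{km}. \label{ZV}
\ee
By property (4), $|Z_{ik}|=M_{ik}$, and the indicator $\nu_i=Z_{i0}$ is $\pm1$. The unitarity of $V$ yields
\be
\sum_kM_{ik}=\sum_k|Z_{ik}|^2=\sum_m\chi_m(i)^2|V_{0m}|^2=\sum_kM_{ik}\,\nu_k .
\ee
Every $k$ has $M_{ik}=1$ for some $i$, so all $\nu_k=1$. Inverting (\ref{ZV}) at $k=0$, we find
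\be
|V_{0m}|^2=S_{0m}^2R_m>0\qquad\mbox{for all }m. \label{full}
\ee
Suppose that $K$ is even. The matrices $T^{K/2}$ and $V$ represent
$\left(\begin{smallmatrix}1&K/2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, which commute modulo $K$. By property (3), $T^{K/2}V$ is proportional to $VT^{K/2}$. Comparing the entries $(0,m)$ and using (\ref{full}), we see that $\alpha_m^{K/2}$ is independent of $m$. Then $T^{K/2}=1$, contrary to the definition of $K$.

For odd $K$ the numbers $Z_{ik}$ are fusion coefficients up to a phase, as Coste and Gannon observed \cite{CG2}. We recall the argument. Choose $h$ with $2h\equiv1$ modulo $K$, and an automorphism $g$ that raises the $K$th roots of unity to the power $h$. With $\sigma$ as in (\ref{gal}), put
\be
u=\sigma0,\qquad v=\sigma^{-1}0 .
\ee
Apply $g$ to the relation $STS\propto T^{-1}ST^{-1}$. By (\ref{gal}) we have $\alpha_i^h=\alpha_{\sigma i}^2/\alpha_u^2$, so the left hand side becomes a multiple of $V$. Hence $V_{km}=\lambda\,\alpha_k^{-h}\alpha_m^{-h}\epsilon_kS_{\sigma k,m}$, where $|\lambda|=1$ by unitarity. Now (\ref{ZV}) and (\ref{verl}) give $Z_{ik}=\epsilon_0\epsilon_k\alpha_k^hN_{iu}^{\sigma k}$. Taking absolute values,
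\be
M_{ik}=N_{iu}^{\sigma k},\qquad\mbox{and in particular}\qquad M_{iv}=\delta_{iu}. \label{sq}
\ee

This allows us to invert $M$ explicitly. Applying $g$ to $\sum_lN_{vk}^lS_{lm}=S_{vm}S_{km}/S_{0m}$, for all $m$, gives the identity
\be
\f_u\sum_l\epsilon_lN_{vk}^l\,\f_{\sigma l}=\epsilon_0\epsilon_v\epsilon_k\,\f_{\sigma k}
\ee
in the fusion ring. We read off the coefficient of each $\f_{\sigma j}$ with the help of (\ref{sq}), and obtain
\be
(M^{-1})_{k,\sigma l}=\epsilon_0\epsilon_v\epsilon_k\epsilon_l\,N_{vk}^l,\qquad\mbox{so that}\qquad
\f_k=\sum_l\pm N_{vk}^l\,\f_{\sigma l}^2. \label{inv}
\ee
By (\ref{sq}), the symmetry $t_{kv}=t_{vk}$ reads $\sum_iM_{ik}\chi_i(v)=\chi_u(k)$. Equivalently, $\chi_{\sigma l}(v)=\sum_k(M^{-1})_{k,\sigma l}\,\chi_u(k)$. From (\ref{gal}) we also have
\be
\chi_u(k)=\epsilon_0\epsilon_k\frac{d_{\sigma k}}{d_u},\qquad \chi_{\sigma l}(v)=\epsilon_v\epsilon_l\frac{d_l}{d_{\sigma l}} .
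\ee
When these are combined with (\ref{inv}) all the signs cancel, leaving a sum rule with no negative terms:
\be
\gamma_l\equiv\frac{d_ld_u}{d_{\sigma l}}=\sum_kN_{vl}^k\,d_{\sigma k}. \label{sum}
\ee

Let $\gamma$ be the least of the $\gamma_l$ with $l\neq0$. For a field $i\neq0$, take quantum dimensions in the products $\f_i^2$ and $\f_i\f_u$. Using (\ref{sq}) and removing the term $k=0$, we get
\be
\sum_{k\neq0}M_{ik}\,d_k=d_i^2-1,\qquad \sum_{k\neq0}M_{ik}\frac{d_k}{\gamma_k}=d_i-1 .
\ee
So $d_i^2-1\geq\gamma(d_i-1)$. Since $d_i>1$, this means
\be
d_i\geq\gamma-1\qquad\mbox{for all }i\neq0. \label{gap}
\ee
Choose $l\neq0$ with $\gamma_l=\gamma$. Suppose that two of the fields $\sigma k$ contributing to (\ref{sum}) differ from the identity. Then $\gamma>2$, because each has dimension above $1$. But (\ref{gap}) gives $\gamma\geq2(\gamma-1)$, that is, $\gamma\leq2$. Hence at most one of these fields differs from the identity. The same fields appear in the expansion (\ref{inv}) of $\f_l$. As $l\neq0$, there is exactly one such field $x$, and $\f_l$ is $\pm\f_x^2$ or $\pm\f_x^2\pm1$. Now $\f_x^2$ has non-negative coefficients and contains the identity once, so
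\be
\f_x^2=1+\f_l. \label{two}
\ee

It remains to identify the subring generated by $x$. By (\ref{wig}) and (\ref{two}), every product $\f_x\f_j$ has $\sum_kM_{xk}M_{jk}\leq2$ terms. In the fusion graph of $x$, the component of the identity is therefore a path $\psi_0=1,\ \psi_1=\f_x,\dots,\psi_{p-1}$ with $p\geq2$, possibly with a loop at the last vertex. The quantum dimensions form the positive eigenvector of this graph. Without the loop, that vector would be symmetric under reversal of the path, and $\psi_{p-1}$ would be a simple current. So the loop is present, and
\be
\psi_1\psi_j=\psi_{j-1}+\psi_{j+1}\quad(0<j<p-1),\qquad \psi_1\psi_{p-1}=\psi_{p-2}+\psi_{p-1}. \label{tad}
\ee
These relations express each $\psi_j$ as a polynomial in $\psi_1$, and so fix the whole subring. They hold in $SU(2)_{2p-1}/Z_2$ if $\psi_j$ is given spin $j/2$ for even $j$ and spin $(2p-1-j)/2$ for odd $j$. The two rings therefore coincide.

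In this ring the square of any nontrivial field contains the field of spin $1$, which generates the ring. So there is no proper nontrivial fusion subring, and the subcategory either meets its centralizer trivially or lies inside it. The second case would make all its dimensions integers, whereas $d_x=2\cos\frac{\pi}{2p+1}$ lies strictly between $1$ and $2$. By property (2) the subcategory splits off as a factor. The other factor has fewer primaries, no multiplicities and no nontrivial simple current. Induction on $n$ completes the proof of (B).

\medskip
For (C), consider the group of simple currents of odd order. An element that centralizes this group centralizes all simple currents, because currents of coprime orders have trivial monodromy. It is then adjoint, hence self-conjugate by (A), hence trivial. So this group splits off, and we may assume that the order of every simple current is a power of two.

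Take a minimal nontrivial fusion subcategory, and suppose that it contains no nontrivial simple current. By minimality it either meets its centralizer trivially or lies inside it. In the first case it splits off, and by (B) its ring is $SU(2)_{2p-1}/Z_2$. In the second case its ring is the representation ring of a non-abelian simple group. Again by minimality, it is generated by the fields in its own products $\f_i\f_{\bar i}$. So by (A) all representations of the group are self-conjugate, and their products have no multiplicities. Such a group is called simply reducible, and Kazarin and Chankov proved that it is soluble \cite{KC}. The second case is therefore impossible. Splitting off factors for as long as we can, we arrive at (C). The theorem of \cite{KC} is not needed for (A) or (B).

\medskip
The resulting catalogue is given in tables (1--2). Every ring (\ref{list}) is multiplicity-free and has no fixed points, and every one is realized by a current algebra or a simple current extension of one. For $SU(2)_{2p-1}/Z_2$ one extends $SU(2)_{2p-1}\times SU(2)_1$ if $p$ is even, and $SU(2)_{2p-1}\times(E_7)_1$ if $p$ is odd, by the product of the two simple currents, which has integer dimension. These are the two types of realization found in \cite{GK}, where it was asked whether they suffice beyond six primaries. For multiplicity-free theories without fixed points they suffice for every $n$.

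The ring (\ref{list}) determines its group of simple currents. It also determines the $p_a$, since the $SU(2)/Z_2$ factors are the minimal nontrivial subrings of its adjoint part. The number of such rings with $n$ primaries is therefore
\be
\sum_{m|n}a(m)\,q(n/m), \label{count}
\ee
where $a(m)$ counts the abelian groups of order $m$, and $q(m)$ counts the unordered factorizations of $m$ into integers greater than one, with $q(1)=1$. For $n\leq6$ this agrees with the multiplicity-free entries of \cite{GK} that have no fixed points. Another consequence of (B) is that a multiplicity-free theory with $n>1$ and no proper nontrivial fusion subring has the ring of $SU(n)_1$ with $n$ prime, or that of $SU(2)_{2n-1}/Z_2$.

Note that the bound on the coefficients cannot be relaxed. The ring $SU(3)_4/Z_3$ of \cite{GK} has no nontrivial simple current and is not of the form (\ref{list}), although its coefficients are at most $2$. Note also that our argument uses more than the four axioms of \cite{GK}, through properties (2--5).

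Two questions are left open. First, we have not classified the last factor in (C) when it has fixed points. It includes $SU(2)$ at even level and $SO(m)$ at level two. Statement (A) holds there, but $K$ is even and the field $u$ is not available. Second, we have used the positivity of the quantum dimensions in an essential way. The results carry over to the Galois conjugates of our theories, which have the same fusion rings, but we have not proved them for other non-unitary theories.

\newpage

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c}
Primaries & Fusion ring & Realization \\ \hline\hline
$m\geq2$ & $\f_a\f_b=\f_{a+b\ {\rm mod}\ m}$ & $SU(m)_1$ \\ \hline
$p\geq2$ &
\begin{tabular}{c}
$\psi_1\psi_j=\psi_{j-1}+\psi_{j+1}$, \ $0<j<p-1$, \\
$\psi_1\psi_{p-1}=\psi_{p-2}+\psi_{p-1}$
\end{tabular}
& $SU(2)_{2p-1}/Z_2$ \\ \hline
\end{tabular}
\caption{The factors of all fusion rings with $N_{ij}^k\leq1$ and no fixed points.}
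\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{c|ccccccccccccccc}
Primaries & 2&3&4&5&6&7&8&9&10&11&12&13&14&15&16 \\ \hline\hline
Rings & 2&2&5&2&5&2&10&5&5&2&13&2&5&5&20 \\ \hline
\end{tabular}
\caption{The number of these rings, from eq.~(\ref{count}).}
\end{table}

\end{document}
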